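\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Cahn--Hilliard equations with singular potentials on the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Cahn--Hilliard equation on $\R^d$ with a singular potential, such as the logarithmic or the double obstacle potential, for initial data with uniformly locally bounded energy and no decay or periodicity. We identify a conserved quantity, the largest absolute mean value over very large balls, and prove that a global weak solution exists whenever it is less than one. For the logarithmic potential this condition is also necessary. The solution is unique if $d\le 3$, however weak the singularity. For the logarithmic potential we further show that solutions remain bounded in uniformly local norms for all time and enter an absorbing set. The previous theory on $\R^3$ excluded this potential and gave bounds that grow with time. We also answer the uniqueness question of Eden, Kalantarov and Zelik for cylinders, and close with examples and open questions.
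\end{abstract}

\maketitle

\section{Introduction}

This article concerns solutions of infinite energy to the Cahn--Hilliard equation on the whole space. On bounded domains the equation with the logarithmic potential has been known to be well posed since the early 1990s. On $\R^3$, existence, uniqueness and boundedness in time of such solutions have, as far as we know, all remained open. We first describe the model and our answers to these three questions.

\subsection*{The model and main results}

We look for an order parameter $u$ and a chemical potential $w$ satisfying
\begin{equation}\label{CH}\tag{CH}
\partial_t u=\Delta w,\qquad w=-\Delta u+\xi-\lambda u,\qquad \xi\in\partial F_1(u)\qquad\text{in }\R^d\times(0,\infty).
\end{equation}
The associated energy density is
\[
e(u)=\frac{|\nabla u|^2}{2}+F(u),\qquad F(r)=F_1(r)+\frac\lambda2(1-r^2),\qquad\lambda\ge0.
\]
Our standing assumption is:
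\begin{itemize}
\item[(A)] $F_1\colon\R\to[0,+\infty]$ is convex, lower semicontinuous, infinite outside $[-1,1]$ and $C^2$ on $(-1,1)$, and $F_1(0)=0$.
\end{itemize}
This includes the double obstacle potential, for which $F_1=0$ on $[-1,1]$, and the logarithmic potential
\begin{equation}\label{Flog}\tag{F$_{\log}$}
F_1(r)=\frac\theta2\big((1+r)\log(1+r)+(1-r)\log(1-r)\big),\qquad\theta>0.
\end{equation}

The solutions we consider have no total mass. Its role is played by the \emph{asymptotic mean}
\[
m(u)=\lim_{\ell\to\infty}\ \sup_{x\in\R^d}\ \frac1{|B_\ell|}\left|\int_{B_\ell(x)}u\right|.
\]
For weak solutions in uniformly local spaces (Problem \ref{prob}) we prove the following.
\begin{itemize}
\item[(i)] If $m(u_0)<1$, there is a global solution, in any dimension. For \eqref{Flog} and $m(u_0)=1$ there is none, even for a short time (Theorem \ref{thm:exist}).
\item[(ii)] If $m(u_0)<1$ and $d\le3$, the solution is unique and depends continuously on the data (Theorem \ref{thm:unique}).
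\item[(iii)] For \eqref{Flog}, the local energy and the local space-time $L^2$ norms of $w$, $\nabla w$ and $F'(u)$ are bounded uniformly in space and time. For large times the bound depends on $u_0$ only through $m(u_0)$ (Theorem \ref{thm:bounded}).
\end{itemize}

\subsection*{Background and motivation}

The logarithmic free energy goes back to \cite{CH58}. Well-posedness on bounded domains with singular potentials is due to \cite{EL91,BE91,DD95,KNP95}; see also \cite{Mir19}. On the whole space, Caffarelli and Muler \cite{CM95} obtained an $L^\infty$ bound when $F'$ is linear outside a bounded interval.

Two works are closest to ours. Eden, Kalantarov and Zelik \cite{EKZ14} studied three-dimensional cylinders with Dirichlet conditions. They proved uniqueness for singularities $F_1'(r)\sim r(1-r^2)^{-\gamma}$ with $\gamma\ge5/3$, and left the logarithmic case open. Pennant and Zelik \cite{PZ13} proved well-posedness on $\R^3$ for regular potentials and for sufficiently strong singularities. Their estimates allow polynomial growth in time, and they obtain dissipativity after adding the Oono damping term. We use the weighted energy method of these papers.

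The obstacle for weak singularities is that $F(u)$ does not control $F'(u)$, while a weight introduces unsigned terms that contain $w$ itself. Caetano and Elliott \cite{CE21} met a term of this kind on evolving surfaces, where it comes from the change of area. They showed that a solution with the logarithmic potential can exist only if the conserved mass keeps the mean value inside $(-1,1)$. When the mean stays away from $\pm1$, they tested with $u$ minus its mean, a device familiar from \cite{BE91,KNP95}, to bound $w$ by $\nabla w$ and absorb the unsigned term. We carry this idea over to means on balls. Mass can leave a ball, but a ball of radius much larger than $\sqrt T$ nearly retains its mean up to time $T$. This gives (i).

The same idea enters (ii) and (iii), together with other tools. For (ii) we localise the half derivative in time that the velocity of a convex gradient flow possesses; estimates of this type come from the abstract theory in \cite{Sav96,NSV00}. The gain is exactly what is needed in dimension three. For (iii) we use a compactness iteration over scales in the manner of Avellaneda and Lin \cite{AvL87}, a Young measure argument related to \cite{Plo97}, and an alternative of the kind used for degenerate parabolic equations \cite{DiB83}.

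\subsection*{Structure of the paper}

Section \ref{sec:prelim} introduces the weights and the asymptotic mean. Section \ref{sec:setup} contains the weak formulation, the necessary condition and the energy identity. Existence, uniqueness and the uniform bounds are proved in Sections \ref{sec:exist}, \ref{sec:unique} and \ref{sec:log}. The last two sections give examples and open questions.

\subsection*{Notation}

We write $(h)_S$ for the mean of $h$ over a set $S$, and $Q_R(x,t)=B_R(x)\times(t-R^2,t)$. The centre is omitted when it is the origin. Integrals without a domain are taken over $\R^d$. Constants $C,c>0$ may change from line to line and may always depend on $d$ and $F$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Uniformly local spaces and weights}

Set $\|h\|_{L^1_b}=\sup_x(|h|)_{B_1(x)}$. Then $(|h|)_{B_\ell(x)}\le2^d\|h\|_{L^1_b}$ for $\ell\ge1$. We write $h\in L^2_b(0,T)$ if $\sup_x\int_0^T\int_{B_1(x)}h^2<\infty$.

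A \emph{weight} is a smooth, positive, exponentially decaying function $\phi$ with $|\nabla\phi|+|\nabla^2\phi|\le C\phi$. The decay justifies the integrations by parts below. We put $\|h\|_\phi^2=\int\phi|h|^2$. Fix a weight $\phi_1\le1$ equal to $1$ on $B_1$. For $R\ge1$ let $\phi_R=\phi_1(\cdot/R)$ and $\|\cdot\|_R=\|\cdot\|_{\phi_R}$. Then
\begin{equation}\label{weight}
R|\nabla\phi_R|+R^2|\nabla^2\phi_R|\le C\phi_R,\qquad\int\phi_R=CR^d.
\end{equation}
Since $\phi_R$ varies by a bounded factor on balls of radius $R$, Fubini's theorem gives
\begin{equation}\label{sum}
c\int\phi_Rh\le\int\phi_R(x)\,(h)_{B_\ell(x)}\,dx\le C\int\phi_Rh\qquad(h\ge0,\ 0<\ell\le R).
\end{equation}
If $z=\Delta Z$, then $\|z\|_\phi^2=-\int\nabla Z\cdot\nabla(\phi z)$. Hence, for any $\gamma>0$,
\begin{equation}\label{interp}
\|z\|_\phi^2\le\gamma\|\nabla z\|_\phi^2+C_\gamma\|\nabla Z\|_\phi^2.
\end{equation}
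For $\phi=\phi_R$ the constant is independent of $R$.

\subsection{The asymptotic mean}

Let $\eta$ be a smooth radial probability density which is positive exactly on $B_1$, and let $\eta_\ell=\ell^{-d}\eta(\cdot/\ell)$.

\begin{lemma}\label{lem:m}
If $|u|\le1$, the limit $m(u)$ exists and $m(u)=\lim_{\ell\to\infty}\|\eta_\ell*u\|_\infty=\inf_{\ell}\|\eta_\ell*u\|_\infty$. Moreover,
\begin{equation}\label{scales}
\|\eta_\ell*u\|_\infty\le\|\eta_{\ell_0}*u\|_\infty+C\ell_0/\ell.
\end{equation}
\end{lemma}

\begin{proof}
For any probability densities $\rho$ and $\kappa$, with $\rho_\ell=\ell^{-d}\rho(\cdot/\ell)$, we have
\[
\|\rho_\ell*u\|_\infty\le\|\kappa*u\|_\infty+\|\rho_\ell-\rho_\ell*\kappa\|_{L^1}.
\]
The last term tends to $0$ as $\ell\to\infty$. So $\|\rho_\ell*u\|_\infty\to\inf_\kappa\|\kappa*u\|_\infty$, whatever $\rho$ is. For $\rho=\eta$ and $\kappa=\eta_{\ell_0}$ the last term is at most $C\ell_0/\ell$.
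\end{proof}

\subsection{The weak Harnack inequality}

In Section \ref{sec:log} we use the following result \cite{Tru68}. Let $a$ be measurable with $1\le a\le\Lambda$. Let $z\ge0$ be bounded, with $\nabla z\in L^2$ and $\partial_tz\ge\dv(a\nabla z)$ in $Q_{2\varrho}$. Then, for $\tau\in(0,1)$,
\begin{equation}\label{harnack}
(z)_{B_\varrho\times(-\varrho^2,-\tau\varrho^2)}\le C(d,\Lambda,\tau)\essinf_{B_\varrho\times(-\tau\varrho^2/2,0)}z.
\end{equation}

\section{Problem setup}\label{sec:setup}

\subsection{Weak solutions and admissible data}

We use the whole-space version of the solution class of \cite{EKZ14}.

\begin{problem}\label{prob}
Given $u_0\in H^1_{\rm loc}(\R^d)$ with $\|e(u_0)\|_{L^1_b}<\infty$, find a pair $(u,w)$ such that:
\begin{itemize}
\item[(a)] $u\in C([0,T];L^2_{\rm loc})$, $u(0)=u_0$ and $\sup_{t\le T}\|e(u(t))\|_{L^1_b}<\infty$;
\item[(b)] $w$, $\nabla w$ and $\nabla^2u$ belong to $L^2_b(0,T)$;
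\item[(c)] $\partial_tu=\Delta w$ in distributions, and $\xi:=w+\Delta u+\lambda u\in\partial F_1(u)$ almost everywhere.
\end{itemize}
Such a pair is a \emph{weak solution} on $[0,T]$. It is \emph{global} if it is a weak solution for every $T$.
\end{problem}

Condition (a) implies $|u|\le1$. For \eqref{Flog}, condition (c) implies $|u|<1$ and $\xi=F_1'(u)$ almost everywhere. Testing the first equation with translates of $\eta_\ell$ gives
\begin{equation}\label{drift}
\|\eta_\ell*(u(t)-u(s))\|_\infty\le C\ell^{-2}\sup_x\int_s^t(|w|)_{B_\ell(x)}\qquad(s\le t).
\end{equation}
In particular, $t\mapsto\|\eta_\ell*u(t)\|_\infty$ is continuous and $m(u(t))=m(u_0)$.

\begin{proposition}\label{prop:nec}
Suppose that $F_1'(r)\to\pm\infty$ as $r\to\pm1$. If there is a weak solution on $[0,T]$ for some $T>0$, then $m(u_0)<1$.
\end{proposition}

\begin{proof}
Since $\xi\in L^2_b(0,T)$, there is $H>0$ with $T^{-1}\int_0^T\eta_\ell*|\xi|\le H$ for all $\ell\ge1$. Choose $r_0\in(0,1)$ with $|F_1'(\pm r_0)|\ge2H$. Then $|u|\le r_0+(1-r_0)|\xi|/(2H)$. Averaging this and using \eqref{drift}, we find $\|\eta_\ell*u_0\|_\infty\le(1+r_0)/2+C\ell^{-2}$.
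\end{proof}

We therefore define the set of \emph{admissible initial conditions}
\[
\mathcal I_0=\{u_0\in H^1_{\rm loc}(\R^d)\colon\|e(u_0)\|_{L^1_b}<\infty,\ m(u_0)<1\}.
\]
By Lemma \ref{lem:m}, it is the union over $\alpha\in[0,1)$ and $\ell_0,e_0\ge1$ of the sets
\[
\mathcal I(\alpha,\ell_0,e_0)=\{u_0\colon\|\eta_{\ell_0}*u_0\|_\infty\le\alpha,\ \|e(u_0)\|_{L^1_b}\le e_0\}.
\]

\subsection{The weighted energy identity}

For a weak solution and a weight $\phi$, set
\[
E=\int\phi\,e(u),\qquad D=\|\nabla w\|_\phi^2,\qquad N=D+\|w\|_\phi^2+\|\nabla u\|_\phi^2+\|\nabla^2u\|_\phi^2,
\]
and $\psi=\phi w-\nabla\phi\cdot\nabla u$. If $\phi$ is a translate of $\phi_R$, then by \eqref{weight}
\begin{equation}\label{psi}
|\nabla\psi-\phi\nabla w|\le CR^{-1}\phi\,\big(|w|+|\nabla u|+|\nabla^2u|\big).
\end{equation}

\begin{lemma}\label{lem:energy}
For almost every $t$ and every $s$ in $[0,T]$, with $Z=\int_t^sw$,
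\begin{equation}\label{convex}
E(s)-E(t)\ge-\int\nabla\psi(t)\cdot\nabla Z-C\|\nabla Z\|_\phi^2,
\end{equation}
where $C$ is independent of $R$ if $\phi=\phi_R$. The function $E$ is absolutely continuous on $[0,T]$, and
\begin{equation}\label{energy}
E'=-\int\nabla\psi\cdot\nabla w.
\end{equation}
The last statement also holds for $\phi\in C_c^\infty(\R^d)$.
\end{lemma}

\begin{proof}
Let $z=u(s)-u(t)=\Delta Z$. Since $\psi=-\dv(\phi\nabla u)+\phi(\xi-\lambda u)$, convexity of $F_1$ gives
\[
E(s)-E(t)\ge\int\psi(t)z+\frac12\|\nabla z\|_\phi^2-\frac\lambda2\|z\|_\phi^2.
\]
Together with \eqref{interp} this is \eqref{convex}. Take $s=t\pm h$, divide by $h$ and let $h\to0$. As $N\in L^1(0,T)$, the two signs give \eqref{energy} in distributions. So $E$ agrees almost everywhere with an absolutely continuous function $\tilde E$.

Given $s$, choose times $t_n\to s$ at which \eqref{convex} holds, $E(t_n)=\tilde E(t_n)$ and $|t_n-s|N(t_n)\to0$. Then \eqref{convex} yields $E(s)\ge\tilde E(s)$, and lower semicontinuity yields the reverse inequality. Finally, \eqref{energy} is linear in $\phi$, and every element of $C_c^\infty$ is a difference of two weights.
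\end{proof}

\section{Existence}\label{sec:exist}

\subsection{A priori estimates}

We begin with the local form of the mean value estimate used in \cite{CE21}. It is essential that its constant does not depend on the radius.

\begin{lemma}\label{lem:mean}
Let $(u,w)$ be a weak solution and $\delta\in(0,1)$. For almost every $t$ and every ball $B=B_\ell(x)$ with $\ell\ge1$ and $|\eta_\ell*u(x,t)|\le1-\delta$,
\[
|(w)_B|\le C_\delta\big(1+\ell\,(|\nabla w|^2)_B^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $\kappa=\eta_\ell(x-\cdot)$ and $a=\int\kappa u$. We have
\begin{equation}\label{key}
\tfrac\delta2|\xi|\le\xi(u-a)+C_\delta.
\end{equation}
Indeed, where $|u|\ge1-\delta/2$ we have $\xi(u-a)\ge\delta|\xi|/2$, and elsewhere $|\xi|\le C_\delta$. Because $\int\kappa(u-a)=0$,
\[
\int\kappa\xi(u-a)+\int\kappa|\nabla u|^2=\int\kappa\big(w-(w)_B+\lambda u\big)(u-a)+\frac12\int(u-a)^2\Delta\kappa.
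\]
The right-hand side is at most $C+C(|w-(w)_B|)_B$, so \eqref{key} gives $\int\kappa|\xi|\le C_\delta(1+(|w-(w)_B|)_B)$. Moreover,
\[
(w)_B=\int\kappa\xi-\int u\Delta\kappa-\lambda a-\int\kappa(w-(w)_B).
\]
Poincar\'e's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:ell}
If $\phi$ is a translate of $\phi_R$, then $\|\nabla u\|_\phi^2+\|\nabla^2u\|_\phi^2\le C(R^d+D)$ for almost every $t$.
\end{lemma}

\begin{proof}
By monotonicity, the product of corresponding difference quotients of $\xi$ and $u$ is nonnegative. Multiplying by $\phi$, summing by parts and passing to the limit gives $\int\xi\dv(\phi\nabla u)\le0$. Testing $\Delta u=\xi-\lambda u-w$ with $\dv(\phi\nabla u)$ therefore yields
\begin{equation}\label{H2}
\int\phi|\nabla^2u|^2+\int\nabla^2u\,\nabla u\cdot\nabla\phi\le\lambda\int\phi|\nabla u|^2-\int w\dv(\phi\nabla u).
\end{equation}
This also holds for nonnegative $\phi\in C_c^\infty$. Integrating the last term by parts, we get $\|\nabla^2u\|_\phi^2\le C(\|\nabla u\|_\phi^2+D)$. Since $|u|\le1$,
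\[
\|\nabla u\|_\phi^2=-\int\phi u\Delta u+\frac12\int u^2\Delta\phi\le\gamma\|\nabla^2u\|_\phi^2+C_\gamma R^d.
\]
The claim follows on taking $\gamma$ small.
\end{proof}

\begin{proposition}\label{prop:apriori}
For $\delta\in(0,1/2)$ and $e_1\ge1$ there are $c_1\in(0,1]$ and $C_1$ with the following property. Let $\ell\ge1$ and $T\le c_1\ell^2$, and let $(u,w)$ be a weak solution on $[0,T]$ with
\begin{equation}\label{hyp}
\|\eta_\ell*u_0\|_\infty\le1-2\delta,\qquad\sup_x\,(e(u_0))_{B_\ell(x)}\le e_1.
\end{equation}
Then, for all $x$ and all $t\le T$,
\begin{gather}
\|\eta_\ell*(u(t)-u_0)\|_\infty\le C_1\sqrt t/\ell\le\delta/2,\label{ap1}\\
(e(u(t)))_{B_\ell(x)}+\int_0^T\big(|\nabla w|^2+\ell^{-2}w^2+\ell^{-2}|\nabla^2u|^2\big)_{B_\ell(x)}\le C_1.\label{ap2}
\end{gather}
If $F_1$ is bounded on $[-1,1]$, then also, with $C_\delta$ and $c$ independent of $e_1$,
\begin{equation}\label{ap3}
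(e(u(t)))_{B_\ell(x)}\le C_\delta(1+e_1\exp(-ct)).
\end{equation}
\end{proposition}

\begin{proof}
Let $[0,T^*]$ be the largest initial subinterval of $[0,T]$ on which $\|\eta_\ell*u\|_\infty\le1-\delta$. Let $R=M\ell$ with $M\ge1$, and let $\phi=\phi_R(\cdot-x)$. On $[0,T^*]$, Lemma \ref{lem:mean} and Poincar\'e's inequality give $(w^2)_B\le C_\delta(1+\ell^2(|\nabla w|^2)_B)$ for every ball $B$ of radius $\ell$. By \eqref{sum} and Lemma \ref{lem:ell},
\[
N\le C_\delta(R^d+\ell^2D).
\]
From \eqref{energy} and \eqref{psi} we have $E'+D/2\le CR^{-2}N$. Choosing $M$ large, depending only on $\delta$, we obtain
\begin{equation}\label{ode}
E'+D/4\le C_\delta R^{d-2}.
\end{equation}
Now $E(0)\le Ce_1R^d$ and $T\le\ell^2$. Hence $E$, $\int_0^{T^*}D$ and $\ell^{-2}\int_0^{T^*}N$ are at most $C(\delta,e_1)\ell^d$. This is \eqref{ap2} on $[0,T^*]$.

By \eqref{drift} and the Cauchy--Schwarz inequality, the first inequality in \eqref{ap1} holds on $[0,T^*]$ after enlarging $C_1$. The second holds if $C_1\sqrt{c_1}\le\delta/2$. Thus $\|\eta_\ell*u(T^*)\|_\infty<1-\delta$, and $T^*=T$ by continuity.

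If $F_1$ is bounded on $[-1,1]$, Lemma \ref{lem:ell} gives $E\le C(R^d+D)$. Then \eqref{ode} implies $E'+cE\le C_\delta R^d$, which proves \eqref{ap3}.
\end{proof}

\subsection{Approximating problem}

We use the following classical fact. \emph{If $u_0$ is periodic, has finite energy on a period cell and has mean in $(-1,1)$, then there is a periodic global weak solution.} See \cite{EL91,DD95,BE91}, and \cite{KNP95} for general graphs.

The argument is often written for Neumann conditions, but it is the same on a torus of any dimension. One replaces $\partial F_1$ by its Yosida approximation and solves by Galerkin's method. The energy identity bounds $\nabla u$ and $\nabla w$. Testing with $u$ minus its mean bounds the mean of $w$, through \eqref{key}. Testing with $-\Delta u$ bounds $\Delta u$, and hence $\xi$. These bounds allow one to remove the regularisation.

Let $u_0\in\mathcal I(\alpha,\ell_0,e_0)$. Choose $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$. Let $u_0^n$ be the periodic extension of $\zeta(\cdot/n)u_0$ from $(-2n,2n)^d$. Since $F_1(sr)\le F_1(r)$ for $0\le s\le1$, the norms $\|e(u_0^n)\|_{L^1_b}$ are bounded. For $n\ge\ell_0$ we also have
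\[
\|\eta_{\ell_0}*u_0^n\|_\infty\le\alpha+C\ell_0/n.
\]
So for large $n$ the $u_0^n$ lie in a single set $\mathcal I(\alpha',\ell_0,e_0')$. In particular their means lie in $(-1,1)$, and each generates a global weak solution. Clearly $u_0^n\to u_0$ in $L^2_{\rm loc}$.

\subsection{Passage to the limit}

\begin{lemma}\label{lem:compact}
Let $(u^n,w^n)$ be global weak solutions whose initial data lie in one set $\mathcal I(\alpha,\ell_0,e_0)$ and converge to $u_0$ in $L^2_{\rm loc}$. Along a subsequence, $u^n\to u$ in $C([0,T];L^2_{\rm loc})$ for every $T$, where $(u,w)$ is a global weak solution with initial datum $u_0$.
\end{lemma}

\begin{proof}
Put $3\delta=1-\alpha$ and $e_1=2^de_0$. Given $T$, use \eqref{scales} to choose $\ell$ so large that $T\le c_1\ell^2$ and \eqref{hyp} holds for all $n$. Then \eqref{ap2} bounds the quantities in Problem \ref{prob}(a),(b), and also $\xi^n$ in $L^2_b(0,T)$, uniformly in $n$.

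The Aubin--Lions lemma and a diagonal argument give the convergence of $u^n$, and weak local $L^2$ convergence of $w^n$, $\nabla w^n$, $\nabla^2u^n$ and $\xi^n$. The bounds survive by lower semicontinuity. The linear equations pass to the limit, and $\xi\in\partial F_1(u)$ because a maximal monotone graph is strongly--weakly closed.
\end{proof}

Applying this lemma to the periodic solutions and recalling Proposition \ref{prop:nec}, we arrive at the first main result.

\begin{theorem}\label{thm:exist}
Let $d\ge1$ and assume \textnormal{(A)}. Every $u_0\in\mathcal I_0$ generates a global weak solution. If $F_1'(r)\to\pm\infty$ as $r\to\pm1$, as for \eqref{Flog}, then no other initial datum generates a weak solution on any time interval.
\end{theorem}

\section{Uniqueness}\label{sec:unique}

In this section constants may depend on $T$ and on the solutions considered, but not on $R$.

\subsection{Regularity in time of the chemical potential}

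Write $w_h(s)=h^{-1}\int_{s-h}^sw$.

\begin{lemma}\label{lem:time}
Let $(u,w)$ be a weak solution on $[0,T]$. For $R\ge1$, $0<\tau\le T/3$ and $0<h\le\tau/2$,
\[
\int_\tau^{2\tau}\|\nabla w-\nabla w_h\|_R^2\le C\Big(\frac h\tau+\frac1R\Big)R^d.
\]
\end{lemma}

\begin{proof}
Take $\phi=\phi_R$, so that $\int_0^TN\le CR^d$ by \eqref{sum}. Inserting \eqref{energy} in \eqref{convex} with $s=t+h$ gives
\[
\int_t^{t+h}\!\!\int\big(\nabla\psi(s)-\nabla\psi(t)\big)\cdot\nabla w(s)\,ds\le Ch\int_t^{t+h}D.
\]
We use \eqref{psi} and the identity $2(a-b)\cdot a=|a-b|^2+|a|^2-|b|^2$ to obtain
\[
\int_t^{t+h}\|\nabla w(s)-\nabla w(t)\|_R^2\,ds\le\int_t^{t+h}\Big[D(t)-D(s)+C\Big(h+\frac1R\Big)\big(N(t)+N(s)\big)\Big]ds.
\]
Let $0\le\chi\le1$ be supported in $[0,5\tau/2]$, with $\chi=1$ on $[\tau/2,2\tau]$ and $|\chi'|\le2/\tau$. Multiply by $\chi(t)/h$ and integrate in $t$. By Fubini's theorem and Jensen's inequality, the left-hand side dominates the integral to be estimated. The terms with $D$ contribute
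\[
\int_0^TD(s)\Big(\chi(s)-\frac1h\int_{s-h}^s\chi\Big)ds\le\frac{2h}\tau\int_0^TD.
\]
The terms with $N$ contribute at most $C(h+R^{-1})R^d$, and $h\le Th/\tau$.
\end{proof}

\subsection{A Poincar\'e inequality for differences}

Let $(u_1,w_1)$ and $(u_2,w_2)$ be weak solutions on $[0,T]$ with the same datum $u_0\in\mathcal I_0$. Set
\[
v=u_1-u_2,\qquad q=w_1-w_2,\qquad W(t)=\int_0^tq,
\]
so that $\Delta W=v$. The next lemma is the analogue of Lemma \ref{lem:mean} for $q$.

\begin{lemma}\label{lem:poincare}
For all large $R$ and almost every $t$,
\[
\|q\|_R\le C\big(\|\nabla q\|_R+\|v\|_R+\|\nabla v\|_R\big).
\]
\end{lemma}

\begin{proof}
Put $5\delta=1-m(u_0)$. By \eqref{drift} there is $\ell_0$ such that $\|\eta_{\ell_0}*u_i(t)\|_\infty\le1-4\delta$ for all $t\le T$ and $i=1,2$. Let $\chi\colon\R\to[0,1]$ be Lipschitz, with $\chi(r)=1$ for $|r|\le1-3\delta$ and $\chi(r)=0$ for $|r|\ge1-2\delta$.

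We claim that $\eta_{\ell_0}*\chi(u_i)\ge c_0>0$ on $\R^d\times[0,T]$. Otherwise a sequence of translates of the functions $u_i(t)$, which is bounded in $H^1(B_{\ell_0})$, converges in $L^2$ to some $U\in H^1(B_{\ell_0})$ with $\chi(U)=0$. Then $|U|\ge1-3\delta$, so $U$ has constant sign. This contradicts $|\int\eta_{\ell_0}U|\le1-4\delta$.

Since $v(0)=0$, \eqref{drift} provides $\ell_1$ with $\|\eta_{\ell_1}*v(t)\|_\infty\le c_0\delta/2$ for all $t$. Fix $x$, and let $B=B_{\ell_0+\ell_1}(x)$ and $\kappa=(\eta_{\ell_0}*\eta_{\ell_1})(x-\cdot)$. Writing $v=v_+-v_-$, define
\[
\omega=\kappa\,\Big[\chi(u_1)\Big(1-\frac{v_+}\delta\Big)_++\frac{v_-}\delta\Big]\ge0.
\]
This function is bounded in $H_0^1(B)\cap L^\infty$, uniformly in $x$ and $t$. The bracket is at least $\chi(u_1)-v/\delta$, so $\int\omega\ge c_0/2$.

Where $v<0$ we have $\xi_1\le\xi_2$. Where $v\ge0$ and $\omega>0$, both $u_1$ and $u_2$ lie in $[-1+\delta,1-\delta]$, on which $F_1'$ is Lipschitz. Hence $(\xi_1-\xi_2)\omega\le C|v|$, and
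\[
\int q\omega=\int\nabla v\cdot\nabla\omega+\int(\xi_1-\xi_2-\lambda v)\omega\le C\|v\|_{H^1(B)}.
\]
By Poincar\'e's inequality, $(q)_B\le C(\|v\|_{H^1(B)}+\|\nabla q\|_{L^2(B)})$. Exchanging the two solutions gives the same bound for $-(q)_B$, and therefore for $\|q\|_{L^2(B)}$. We conclude by squaring and using \eqref{sum}.
\end{proof}

\subsection{The weighted $H^{-1}$ estimate}

Define
\[
y_R=\|\nabla W\|_R,\qquad Y_R(t)=\sup_{s\le t}y_R(s),\qquad z_R=\Big(\int_{|x|>R}\phi_R|\nabla W|^2\Big)^{1/2}\le y_R.
\]
We have $\frac12(y_R^2)'=-\int\phi_Rqv-\int q\nabla\phi_R\cdot\nabla W$. Monotonicity gives $\int\phi_Rqv\ge\|\nabla v\|_R^2-C\|v\|_R^2$. As $\nabla\phi_R=0$ on $B_R$, it follows from \eqref{weight} and \eqref{interp} that
\begin{equation}\label{Hminus}
(y_R^2)'+\|v\|_R^2+\|\nabla v\|_R^2\le Cy_R^2+CR^{-1}\|q\|_R\,z_R.
\end{equation}
The crude bound $\int_0^T\|q\|_R^2\le CR^d$ only gives $y_R^2\le CR^{d-2}$. The two preceding lemmas gain one more power of $R$.

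\begin{proposition}\label{prop:unique}
If $d\le3$, then $v=0$ and $q=0$.
\end{proposition}

\begin{proof}
Let $R$ be large. Lemma \ref{lem:poincare}, \eqref{Hminus} and Young's inequality give
\begin{equation}\label{H1}
(y_R^2)'\le Cy_R^2+CR^{-1}\|\nabla q\|_R\,z_R.
\end{equation}
Let $T'=2T/3$, and split $(0,T')$ into the intervals $I_j=(\tau_j,2\tau_j)$, where $\tau_j=2^{-j}T/3$ and $j\ge0$.

If $\tau_j\ge4R^{-2}$, take $h=\sqrt{\tau_j}/R\le\tau_j/2$ and define $p_R=R^{-1}\|\nabla q-\nabla q_h\|_R$ on $I_j$. Lemma \ref{lem:time}, applied to both solutions, gives
\[
\int_{I_j}p_R^2\le C\tau_j^{-1/2}R^{d-3}.
\]
Since $q_h(t)=(W(t)-W(t-h))/h$, we also have $R^{-1}\|\nabla q_h(t)\|_R\le3t^{-1/2}Y_R(t)$ on $I_j$.

The remaining intervals lie in $(0,8R^{-2})$. There we define $p_R=R^{-1}\|\nabla q\|_R$, whose square has integral at most $CR^{d-2}$. Summing over $j$, we obtain
\[
R^{-1}\|\nabla q\|_R\le p_R+3t^{-1/2}Y_R,\qquad\int_0^{T'}t^{3/4}p_R^2\le CR^{d-3}.
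\]
Thus \eqref{H1} becomes $(y_R^2)'\le Ct^{-1/2}Y_R^2+Cp_Rz_R$. By the Gronwall and Cauchy--Schwarz inequalities,
\begin{equation}\label{critical}
Y_R(T')^2\le C\int_0^{T'}p_Rz_R\le CR^{(d-3)/2}\Big(\int_0^{T'}t^{-3/4}z_R^2\Big)^{1/2}.
\end{equation}

We use \eqref{critical} twice. First, $z_R\le Y_R(T')$ and $d\le3$ give $Y_R(T')\le C$. Letting $R\to\infty$, we see that $\nabla W(t)$ is bounded in $L^2(\R^d)$ for $t\le T'$. Consequently $z_R(t)$ is bounded and tends to $0$ for each such $t$. By dominated convergence, \eqref{critical} now gives $Y_R(T')\to0$.

So $\nabla W=0$ on $[0,T']$. Hence $v=0$ and $\nabla q=0$, and $q=0$ by Lemma \ref{lem:poincare}. Since $m$ is conserved, we may restart at $T'$. Each step covers two thirds of the remaining interval, and the result follows.
\end{proof}

Theorem \ref{thm:exist}, Proposition \ref{prop:unique} and Lemma \ref{lem:compact} together prove the second main result.

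\begin{theorem}\label{thm:unique}
Let $d\le3$ and assume \textnormal{(A)}. For every $u_0\in\mathcal I_0$ and $T>0$, Problem \ref{prob} has exactly one solution $(u,w)$. If $u_0^n\to u_0$ in $L^2_{\rm loc}$ within a set $\mathcal I(\alpha,\ell_0,e_0)$, then the corresponding solutions satisfy $u^n\to u$ in $C([0,T];L^2_{\rm loc})$.
\end{theorem}

\subsection{Cylindrical domains}

The question left open in \cite[Section 3]{EKZ14} needs only \eqref{Hminus}. It concerns \eqref{CH} in $\R\times\Sigma$, with $\Sigma\subset\R^2$ smooth and bounded, with $u=w=0$ on the boundary, and with a given force added to $w$. The solutions constructed there have $w$, $\nabla w$ and $\Delta u$ uniformly locally in $L^2$.

\begin{theorem}
For any potential satisfying \textnormal{(A)}, including \eqref{Flog}, two such solutions with the same data coincide.
\end{theorem}

\begin{proof}
Use the one-dimensional weight $\phi_R(x_1)$. The force cancels in the difference, and $v=q=0$ on the boundary, so \eqref{interp} and \eqref{Hminus} hold unchanged. Now $\int_0^T\|q\|_R^2\le CR$. Gronwall's inequality gives $y_R^2\le C/R$, and we let $R\to\infty$. Hence $\nabla W=0$, so $v=0$ and, by the boundary condition, $q=0$.
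\end{proof}

\section{Uniform bounds for the logarithmic potential}\label{sec:log}

Proposition \ref{prop:apriori} bounds the mean of $w^2$ on cylinders of radius comparable to $\sqrt t$. We now transfer this bound to radius $1$. Throughout the section $d$ is arbitrary, $F_1$ is \eqref{Flog} and $f=F'$.

Choose $r_0\in(0,1)$ with $f'\ge1$ on $[r_0,1)$, and let $K=1+\max_{|r|\le r_0}|f(r)|$. For $|k|\ge K$ the equation $f(r)=k$ has exactly one solution $b(k)$. For such $k$ and all $|r|<1$,
\begin{equation}\label{b}
(f(r)-k)(r-b(k))\ge\tfrac12(r-b(k))^2,\qquad c\,\mathrm e^{-2|k|/\theta}\le b'(k)\le\min\{1,C\mathrm e^{-2|k|/\theta}\}.
\end{equation}
For $k\ge K$, the first inequality follows by distinguishing $r\ge r_0$ from $r<r_0$. Since $f$ is odd, each argument for $w$ also applies to $-w$.

Given a weak solution, $R\ge1$ and $t_0\ge R^2$, we call $(u,w)(x_0+Rx,t_0+R^2t)$ an \emph{$\eps$-solution}, where $\eps=1/R$. It is defined for $-1\le t\le0$ and satisfies
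\[
\partial_tu=\Delta w,\qquad w=-\eps^2\Delta u+f(u).
\]

\subsection{Local estimates}

\begin{lemma}\label{lem:cacc}
Let $(u,w)$ be an $\eps$-solution. Let $(v,q)$ be either $(u,w)$, or $\sigma^{-1}(u-b(k),w-k)$ with $|k|\ge K$ and $\sigma\ge\eps$. Then
\[
\sup_{-1/4\le t\le0}\int_{B_{1/2}}\big(v^2+\eps^2|\nabla v|^2\big)+\int_{Q_{1/2}}\big(|\nabla q|^2+\eps^4|\nabla^2v|^2\big)\le C\Big(1+\int_{Q_1}q^2\Big).
\]
\end{lemma}

\begin{proof}
We have $q=-\eps^2\Delta v+g(v)$ with $g=G'$. In the first case $G=F$. In the second, $g(s)=\sigma^{-1}(f(b(k)+\sigma s)-k)$ and $G(0)=0$. In both cases, using \eqref{b} for the second,
\[
g'\ge-\lambda,\qquad G\ge0,\qquad v^2\le C(1+G(v)),\qquad vg(v)\ge cG(v)-C,\qquad\eps|v|\le2.
\]
Let $X(t)=1+\int_{B_1}q^2$ and $\tilde e=\eps^2|\nabla v|^2/2+G(v)$. We use cut-off functions $\zeta$ on three nested balls.

Testing with $\zeta^2v$ gives $\int_{B_{7/8}}\tilde e\le CX$. The rescaled form of \eqref{H2} with $\phi=\zeta^2$ then gives $\eps^4\int_{B_{3/4}}|\nabla^2v|^2\le CX$. Finally, for $\zeta$ supported in $B_{3/4}$, \eqref{energy} and $\partial_tv=\Delta q$ give
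\[
\frac d{dt}\int\zeta^4\tilde e=-\int\nabla q\cdot\nabla\big(\zeta^4q-\eps^2\nabla\zeta^4\cdot\nabla v\big)\le-\frac12\int\zeta^4|\nabla q|^2+CX.
\]
Multiply by $t+1$ and integrate.
\end{proof}

\begin{lemma}\label{lem:linear}
For $A\ge K$ there are $\gamma\in(0,1/4]$, $\sigma_0\in(0,1]$ and $C_0$ with the following property. Suppose an $\eps$-solution satisfies $(|w-k|^2)_{Q_1}\le\sigma^2$, where $K\le|k|\le A+2$ and $\eps\le\sigma\le\sigma_0$. Then there is $k'$ such that $|k'-k|\le C_0\sigma$ and $(|w-k'|^2)_{Q_\gamma}\le\sigma^2/4$.
\end{lemma}

\begin{proof}
Consider solutions of $\partial_tq=\Lambda\Delta q$ in $Q_{1/2}$ with $1\le\Lambda\le f'(b(A+2))$ and $\int_{Q_{1/2}}q^2\le|Q_1|$. By interior estimates we can choose $C_0$ and $\gamma$ so that they all satisfy
\[
|q(0,0)|\le C_0,\qquad(|q-q(0,0)|^2)_{Q_\gamma}\le1/8.
\]
If no $\sigma_0$ works, there are counterexamples with $\eps_n\le\sigma_n\to0$ and $k_n\to k$. Define $v_n$, $q_n$, $g_n$ as in the second case of Lemma \ref{lem:cacc}. Then $g_n(s)\to\Lambda s$ locally uniformly, with $\Lambda=f'(b(k))$. Also $g_n(v_n)=q_n+\eps_n^2\Delta v_n$ is bounded in $L^2(Q_{1/2})$.

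Fix $\zeta\in C_c^\infty(B_{1/2})$ and $j>0$. At every time $t\in[-1/4,0]$, the set $\{|v_n|>j\}\cap B_{1/2}$ has measure at most $Cj^{-2}$. Therefore
\[
\Big|\int(q_n-\Lambda v_n)\zeta\Big|\le C_\zeta\Big(\eps_n^2+\sup_{|s|\le j}|g_n(s)-\Lambda s|+j^{-1}\|g_n(v_n)-\Lambda v_n\|_{L^2(B_{1/2})}\Big).
\]
Letting $n\to\infty$ and then $j\to\infty$, we see that the left-hand side tends to $0$ in $L^2(-1/4,0)$.

Since $\partial_tv_n=\Delta q_n$, along a subsequence $\int v_n\zeta$ converges uniformly in time for every $\zeta$. Hence $\int q_n\zeta$ converges in $L^2(-1/4,0)$, and by density this holds for all $\zeta\in L^2(B_{1/2})$. Expanding in Neumann eigenfunctions and using the bound on $\nabla q_n$, we find that $q_n\to q$ strongly in $L^2(Q_{1/2})$. The limit solves $\partial_tq=\Lambda\Delta q$. Thus $k'=k_n+\sigma_nq(0,0)$ has the required properties for large $n$, a contradiction.
\end{proof}

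\subsection{Passage to the large-scale limit}

Let $(u_n,w_n)$ be $\eps_n$-solutions with $\eps_n\to0$. Suppose that $w_n$ and $\nabla w_n$ are bounded in $L^2$ of a cylinder $Q=B\times I$, and that $(u_n,w_n)\rightharpoonup(u,w)$. We call $(u,w)$ a \emph{limit pair} on $Q$. It satisfies $\partial_tu=\Delta w$, and $u_n\to u$ in $C(\bar I;H^{-1}(B))$.

\begin{lemma}\label{lem:limit}
A limit pair has the following properties.
\begin{itemize}
\item[(a)] $u=b(w)$ where $|w|>K$, and $|u|\le b(K)$ where $|w|\le K$. Moreover, $(\pm w_n-K)_+\to(\pm w-K)_+$ in measure.
\item[(b)] If $w$ is bounded on $Q$, then $w_n^2$ is equi-integrable on $B'\times I$ for every $B'\Subset B$.
\item[(c)] For $k\ge K$, let $z_k=(w-k)_+$ and $\Psi_k=\int_0^{z_k}s\,b'(k+s)\,ds$. Then, in distributions,
\begin{equation}\label{trunc}
\frac d{dt}\int\phi\Psi_k=-\int\nabla z_k\cdot\nabla(\phi z_k)\quad\text{for }\phi\in C_c^\infty(B),\qquad\partial_t(u-b(K))_+\le\Delta z_K.
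\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $b^+(k)=b(\max\{k,K\})$. Let $\vartheta\ge0$ be bounded and Lipschitz, with $\vartheta=0$ on $(-\infty,K]$, and let $0\le\zeta\in C_c^\infty(B)$. As in Lemma \ref{lem:cacc}, $\eps_n\nabla u_n$ is locally bounded in $L^2$. Test the equation for $w_n$ with $\zeta(u_n-b^+(w_n))_+$ and with $\zeta\vartheta(w_n)(u_n-b^+(w_n))$. By \eqref{b},
\[
\int_Q\zeta\Big[(u_n-b^+(w_n))_+^2+\vartheta(w_n)(u_n-b^+(w_n))^2\Big]\le C\eps_n^2\int_{\operatorname{supp}\zeta\times I}|\nabla u_n|(1+|\nabla w_n|)\to0.
\]
Let $\nu=\nu_{x,t}$ be the Young measure of a subsequence of $w_n$. As $\zeta\vartheta(w_n)$ is bounded in $L^2(I;H^1_0(B))$, the product $u_n\vartheta(w_n)$ converges weakly to $u\int\vartheta\,d\nu$. Hence, almost everywhere,
\[
u\le\int b^+d\nu,\qquad\int\vartheta\,(b^+-u)\,d\nu=0.
\]
Letting $\vartheta$ run through a countable dense family, we see that $b=u$ holds $\nu$-almost everywhere on $(K,\infty)$.

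Put $p=\nu((K,\infty))$. The first relation reads $u\le pu+(1-p)b(K)$. If $p>0$, then $u>b(K)$, so $p=1$, $\nu=\delta_w$ and $u=b(w)$. If $p=0$, then $w\le K$ and $u\le b(K)$. In both cases the Young measure of $(w_n-K)_+$ is the Dirac mass at $(w-K)_+$, which gives convergence in measure.

(b) By (a), $|u|\le1-2\delta$ for some $\delta>0$. Fix a small $\varrho>0$. For large $n$ we have $\varrho\ge\eps_n$ and $|\eta_\varrho*u_n|\le1-\delta$ on $B'\times I$. Apply Lemma \ref{lem:mean} with $\ell=\varrho/\eps_n$, and Poincar\'e's inequality, on a covering of $B'$ by balls of radius $\varrho$ with bounded overlap. This gives
\[
\int_{B'\times I}(|w_n|-C_\delta)_+^2\le C_\delta'\,\varrho^2\int_Q|\nabla w_n|^2.
\]
The constants do not depend on $\varrho$, so the left-hand side tends to $0$.

(c) We use the chain rule of Alt and Luckhaus \cite{AL83}. Let $\vartheta$ be Lipschitz and nondecreasing, with $\vartheta=0$ on $(-\infty,K]$, and let $\Theta(r)=\int_0^r\vartheta\circ f$. Then $\Theta$ is convex and bounded on $[-1,1]$, and $\Theta'(u)=\vartheta(w)$ by (a). Thus
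\[
\Theta(u(s))-\Theta(u(t))\ge\vartheta(w(t))(u(s)-u(t)).
\]
Taking $s=t\pm h$ as in Lemma \ref{lem:energy} gives $\frac d{dt}\int\phi\Theta(u)=-\int\nabla w\cdot\nabla(\phi\vartheta(w))$. The choice $\vartheta(s)=(s-k)_+$ gives the identity in \eqref{trunc}. The choice $\vartheta(s)=\min\{1,j(s-K)_+\}$, with $j\to\infty$, gives the inequality.
\end{proof}

\begin{lemma}\label{lem:DG}
There is $c_*>0$ with the following property. If $A\ge K$ and a limit pair on $Q_{1/2}$ satisfies
\begin{equation}\label{small}
\int_{Q_{1/2}}(|w|-A)_+^2\le c_*\mathrm e^{-2A/\theta},
\end{equation}
then $|w|\le A+1$ on $Q_{1/4}$. Moreover, at least one of the following holds:
\begin{itemize}
\item[(i)] $|w|\le K+1$ on some $Q_\varrho$;
\item[(ii)] $(|w-k|^2)_{Q_\varrho}\to0$ as $\varrho\to0$, for some $k$ with $K+1\le|k|\le A+1$.
\end{itemize}
\end{lemma}

\begin{proof}
We use De Giorgi's iteration. Let
\[
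k_j=A+1-2^{-j},\qquad\varrho_j=\tfrac14+2^{-j-2},\qquad\varrho_j'=\tfrac12(\varrho_j+\varrho_{j+1}),\qquad S_j=\int_{Q_{\varrho_j}}z_{k_j}^2.
\]
By \eqref{b}, $\Psi_k\le z_k^2/2$, and $\Psi_{k_j}\ge c4^{-j}\mathrm e^{-2A/\theta}$ where $w>k_{j+1}$. For $\phi=\zeta^2$, the right-hand side of the identity in \eqref{trunc} is $\int z_k^2|\nabla\zeta|^2-\int|\nabla(\zeta z_k)|^2$. Using this at the levels $k_j$ and $k_{j+1}$, with cut-offs in time, gives
\[
\esssup_{-\varrho_{j+1}^2<t<0}\big|\{w>k_{j+1}\}\cap B_{\varrho_j'}\big|\le C16^j\mathrm e^{2A/\theta}S_j,\qquad\int_{-\varrho_{j+1}^2}^0\int|\nabla(\zeta z_{k_{j+1}})|^2\le C4^jS_j,
\]
where $\zeta$ is supported in $B_{\varrho_j'}$ and equals $1$ on $B_{\varrho_{j+1}}$. The inequality $\int h^2\le C|\{h\ne0\}|^{2/d}\int|\nabla h|^2$ now yields
\[
S_{j+1}\le C^{j+1}\big(\mathrm e^{2A/\theta}S_j\big)^{2/d}S_j.
\]
So $S_j\to0$ if $c_*$ is small, independently of $A$. This proves the bound on $Q_{1/4}$.

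Suppose (i) fails. After a change of sign, $k:=\lim_{\varrho\to0}\esssup_{Q_\varrho}w\ge K+1$. By \eqref{trunc}, the function $z=b^+(w)=\max\{u,b(K)\}$ satisfies $\partial_tz\le\dv(f'(z)\nabla z)$ in $Q_{1/4}$, where $1\le f'(z)\le f'(b(A+1))$.

Let $M_\varrho=\esssup_{Q_{2\varrho}}z$, which tends to $b(k)$ as $\varrho\to0$. Apply \eqref{harnack} to $M_\varrho-z$. The infimum on the right is at most $M_\varrho-b(k)$. Since $\tau$ is arbitrary and $z$ is bounded, it follows that $(|z-b(k)|)_{Q_\varrho}\to0$. As $k>K$ and $w$ is bounded, this implies (ii).
\end{proof}

\subsection{Iteration over scales}

We can now prove the third main result.

\begin{theorem}\label{thm:bounded}
Let $d\ge1$ and let $F_1$ be \eqref{Flog}. For every $\alpha\in[0,1)$ there is $C_\alpha$, and for all $\ell_0,e_0\ge1$ there is $t_1=t_1(\alpha,\ell_0,e_0)$, such that every global weak solution with $u_0\in\mathcal I(\alpha,\ell_0,e_0)$ satisfies
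\[
\sup_{x\in\R^d}\left[\int_{B_1(x)}|\nabla u(t)|^2+\int_t^{t+1}\!\!\int_{B_1(x)}\big(w^2+|\nabla w|^2+|\nabla^2u|^2+F'(u)^2\big)\right]\le C_\alpha\qquad\text{for }t\ge t_1.
\]
In particular, for every global weak solution the left-hand side is bounded on $[0,\infty)$.
\end{theorem}

\begin{proof}
Put $3\delta=1-\alpha$. By \eqref{scales}, \eqref{ap1} and \eqref{ap3}, there are $t_*$ and $\ell_*$, depending on $\alpha,\ell_0,e_0$, such that $u(t_*)$ satisfies \eqref{hyp} for all $\ell\ge\ell_*$, with an $e_1$ that depends only on $\delta$. We move the origin of time to $t_*$. The constants $c_1$ and $C_1$ of Proposition \ref{prop:apriori} then depend only on $\delta$.

Step 1 below fixes a number $A\ge K+1$, depending only on $\delta$. With $\gamma,\sigma_0,C_0$ from Lemma \ref{lem:linear}, set $\sigma_1=\min\{\sigma_0,1/(5C_0)\}$. At a point $(x_0,t_0)$, call a radius $R\in[1,\sqrt{t_0}]$
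\begin{itemize}
\item \emph{of type I} if $R^{-d-2}\int_{Q_R(x_0,t_0)}(|w|-A)_+^2\le c_*\mathrm e^{-2A/\theta}$;
\item \emph{of type II} if $(|w-k|^2)_{Q_R(x_0,t_0)}\le\sigma_1^2$ for some $k$ with $K+1\le|k|\le A+1$.
\end{itemize}

\emph{Step 1. For a suitable $A$ and all large $t_0$, the radius $\sqrt{t_0}/8$ is of type I.} Take any sequence of solutions as in the statement, and points $(x_n,t_n)$ with $t_n\to\infty$. Rescale with $R=\sqrt{t_n}$. Let $L=c_1^{-1/2}$ and apply Proposition \ref{prop:apriori} with $\ell=L\sqrt{t_n}$. Along a subsequence we obtain $(u,w)$, which is a limit pair on $B\times(-1,0)$ for every ball $B$, with
\[
\|\eta_L*u(t)\|_\infty\le1-\delta,\qquad\sup_x\int_{-1}^0\big(w^2+|\nabla w|^2\big)_{B_L(x)}\le C_\delta.
\]
Let $k\ge K$ satisfy $b(k)\ge1-\delta/2$. Then $u\ge1-\delta/2$ where $z_k>0$, and $u\ge-1$ elsewhere. So, at almost every time, $\{z_k=0\}$ has mass at least $\delta/4$ for every translate of $\eta_L$. Poincar\'e's inequality and \eqref{sum} give $\|z_k\|_M\le C_\delta\|\nabla z_k\|_M$ for all $M\ge L$.

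By approximation we may take $\phi=\phi_M$ in \eqref{trunc}. For $M$ large, depending only on $\delta$,
\[
\frac d{dt}\int\phi_M\Psi_k=-\|\nabla z_k\|_M^2+\frac12\int z_k^2\Delta\phi_M\le-c_\delta\|z_k\|_M^2.
\]
By \eqref{b}, $\Psi_k\le C\mathrm e^{-2k/\theta}k^{-2}w^2$. Multiplying by $t+1$ and integrating, we find
\[
\int_{Q_{1/2}}z_k^2\le C_\delta\,k^{-2}\mathrm e^{-2k/\theta}.
\]
The same holds for $-w$. So \eqref{small} holds at a level $k$ depending only on $\delta$, and we put $A=k+1$. Lemma \ref{lem:DG} gives $|w|\le A$ on $Q_{1/4}$. By Lemma \ref{lem:limit}(a),(b), $(|w_n|-A)_+\to0$ in $L^2(Q_{1/8})$. As the sequence was arbitrary, the claim holds uniformly in $x_0$ and in the solution.

\emph{Step 2. There is $J=J(\delta)$ such that, if $R\ge J$ is of type I, then some radius in $[R/J,R/2]$ is of type I or II.} Otherwise, take a counterexample with radius $R_n$ for each $J=n$, and rescale by $R_n$. The $w_n$ are bounded in $L^2(Q_1)$. By Lemma \ref{lem:cacc}, a subsequence converges to a limit pair on $Q_{1/2}$. It satisfies \eqref{small} by weak lower semicontinuity. So Lemma \ref{lem:DG} applies, and $w_n^2$ is equi-integrable on $Q_{1/8}$.

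In case (i) of that lemma, $(|w_n|-A)_+\to0$ in $L^2(Q_\varrho)$ for some $\varrho\le1/8$. Then $\varrho R_n$ is of type I for large $n$.

In case (ii), we use convergence in $L^2$ on two subsets of $Q_{1/8}$. On $\{|w|>K\}$ we have $w_n\to w$. On $\{|w|\le K\}$ we have $(|w_n|-K)_+\to0$ and $|w-k|\ge1$. Hence
\[
\limsup_n\,(|w_n-k|^2)_{Q_\varrho}\le(K+A+1)^2(|w-k|^2)_{Q_\varrho}<\sigma_1^2
\]
for a small $\varrho$. Then $\varrho R_n$ is of type II for large $n$. Both cases give a contradiction.

\emph{Step 3. Descent from a radius $R\ge1/\sigma_1$ of type II.} Define
\[
R_j=\gamma^jR,\qquad s_0=\sigma_1,\qquad s_{j+1}=\max\{s_j/2,1/R_{j+1}\}.
\]
As long as $R_j\ge1/\sigma_1$, we have $1/R_j\le s_j\le\sigma_1$ and
\[
\sum_{i\le j}s_i\le2\sigma_1+2\sum_{i\le j}R_i^{-1}\le5\sigma_1.
\]
By induction, Lemma \ref{lem:linear} gives numbers $k_j$ with $(|w-k_j|^2)_{Q_{R_j}(x_0,t_0)}\le s_j^2$ and $|k_j-k|\le5C_0\sigma_1\le1$. The latter bound keeps $|k_j|$ in $[K,A+2]$, as the lemma requires. The last such radius satisfies $1/\sigma_1\le R_j<1/(\gamma\sigma_1)$.

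\emph{Conclusion.} Let $t_0$ be large. Start from the radius in Step 1, and apply Step 2 until the radius is less than $J$ or is of type II. In the latter case apply Step 3 if the radius is at least $1/\sigma_1$. We end with a radius $1\le R\le\max\{J,1/(\gamma\sigma_1)\}$ for which $(w^2)_{Q_R(x_0,t_0)}\le C_\delta$. Thus $\int_{Q_1(x_0,t_0)}w^2\le C_\delta$. Lemma \ref{lem:cacc} with $\eps=1$, a covering argument and the identity $F'(u)=w+\Delta u$ give the stated bound.

For the last assertion, every global weak solution has $u_0\in\mathcal I_0$ by Proposition \ref{prop:nec}, and the bound on a finite time interval is part of Problem \ref{prob}.
\end{proof}

\section{Examples}

In the first two examples the potential is \eqref{Flog}, $d\le3$, $|u_0|\le1$, and $\nabla u_0$ is uniformly locally square integrable.

\begin{example}
Every datum with $\|u_0\|_\infty<1$ is admissible. This includes non-decaying perturbations of a uniform mixture, which model spinodal decomposition, and planar fronts between the two wells. Each has a unique global solution, whose local energy stays bounded for all time.
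\end{example}

\begin{example}
If $u_0$ is almost periodic in the sense of Bohr, then $m(u_0)$ is the modulus of its mean. So admissible data may equal $\pm1$ on sets of positive density. In contrast, $u_0(x)=\tanh x_1$ is smooth and takes values in $(-1,1)$, but $m(u_0)=1$. For this datum Problem \ref{prob} has no solution for any $T>0$.
\end{example}

\begin{example}
For the double obstacle potential, $u\equiv1$ is a solution together with any constant $w\ge-\lambda$. So when $m(u_0)=1$ a solution may exist, and the pair $(u,w)$ need not be unique.
\end{example}

\section{Concluding remarks}

For the logarithmic potential and $d\le3$, we have shown that \eqref{CH} is well posed in uniformly local spaces exactly when $m(u_0)<1$, and that its solutions are then bounded for all time. The mean value condition was used at three scales: a multiple of $\sqrt T$ for existence, a fixed scale for uniqueness, and a small fraction of the current radius in the iteration of Section \ref{sec:log}. Theorem \ref{thm:unique} also shows that the periodic approximations converge as the period tends to infinity.

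Several questions remain. The factor $R^{(d-3)/2}$ in \eqref{critical} confines our uniqueness proof to $d\le3$. Theorem \ref{thm:bounded} uses the strict monotonicity of $b$, and we do not know whether it holds for the double obstacle potential. It bounds $F'(u)$ locally in $L^2$, and does not assert pointwise separation from $\pm1$. Finally, for the double obstacle potential with $m(u_0)=1$, it would be interesting to find conditions on $w$ at infinity that restore uniqueness.

\end{document}
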